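\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\wind}{\mathrm{wind}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Zeros for Hermite windows]{The Gr\"ochenig--Jaming--Malinnikova question for Hermite windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for each $n\geqslant 1$, the short-time Fourier transform of every tempered distribution with respect to the Hermite window $h_n$ has a zero, and we determine all zero-free true polyanalytic entire functions. This answers a question of Gr\"ochenig, Jaming and Malinnikova for all Hermite windows. For general linear combinations of Hermite functions their question remains open. The main step shows that every local maximum of the multitaper spectrogram formed with $h_0,\dots,h_{n-1}$ is a zero of the transform with window $h_n$.
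\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

Let $\mathcal S(\RR)$ and $\mathcal S'(\RR)$ be the spaces of Schwartz functions and of tempered distributions on the real line. The short-time Fourier transform of $f$ with window $g$ is
$$V_gf(x,\xi)=\int_{\RR}f(t)\overline{g(t-x)}e^{-2\pi i\xi t}dt,\qquad (x,\xi)\in\RR^2.$$
It is a continuous function if $f,g\in L^2(\RR)$, and also if $f\in\mathcal S'(\RR)$ and $g\in\mathcal S(\RR)$. In the second case the integral stands for the action of the distribution. The cross-Wigner distribution of $f$ and $g$ is
\begin{align}\label{Wigner}
W(f,g)(x,\xi)=\int_{\RR}f\Big(x+\frac t2\Big)\overline{g\Big(x-\frac t2\Big)}e^{-2\pi i\xi t}dt
=2e^{4\pi ix\xi}\,V_g\check f(-2x,-2\xi),
\end{align}
where $\check f(t)=f(-t)$. A standard reference for both transforms is \cite{Gro}.

Let $H_n$ be the monic Hermite polynomials, given by $e^{s\tau-s^2/2}=\sum_{n\geqslant0}H_n(\tau)s^n/n!$. For $c\in\CC$ put
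$$h_{n,c}(t)=\frac{2^{1/4}}{\sqrt{n!}}\,H_n\big(2\sqrt{\pi}\,t-c\big)e^{-\pi t^2}.$$
The functions $h_n=h_{n,0}$ are the Hermite functions, and $h_0$ is the standard Gaussian. A generalized Gaussian is a function in $L^2(\RR)$ which is the exponential of a quadratic polynomial.

The absence of zeros of $V_gf$ is a Tauberian condition in phase space. It is the hypothesis under which a bounded operator is determined by its generalized Berezin transform, and it occurs in the same role in quantum harmonic analysis; see \cite{BG}, \cite{KLSW} and \cite{LS}. This led Gr\"ochenig, Jaming and Malinnikova \cite{GJM} to the following problem.

\begin{ques}\label{Q-general}
For which pairs $f,g\in L^2(\RR)$ is $W(f,g)$ free of zeros?
\end{ques}

By Hudson's theorem \cite{Hud}, $W(f,f)$ is zero-free only when $f$ is a generalized Gaussian. For two different functions the situation is richer. Zero-free examples are constructed in \cite{GJM} from $t^ne^{-t}\mathbf 1_{(0,\infty)}(t)$ and from $\exp(at-be^t)$ with $a,b>0$. The authors of \cite{GJM} conjectured that no new examples occur among finite linear combinations of Hermite functions. In Section 6 of their paper they take up the corresponding problem for a fixed window and an arbitrary signal.

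\begin{ques}[\emph{The Gr\"ochenig--Jaming--Malinnikova question}]\label{Q-Hermite}
Let $g$ be a finite linear combination of Hermite functions which is not a multiple of $h_0$. Does $V_gf$ have a zero for every $f\in L^2(\RR)$?
\end{ques}

The windows of greatest interest in Question \ref{Q-Hermite} are the Hermite functions themselves. Up to a nonvanishing factor, the transforms $V_{h_n}f$ with $f\in L^2(\RR)$ make up a true polyanalytic Fock space \cite{Vas, Abr}, and also the $n$-th eigenspace of the Landau Hamiltonian in the plane. For $g=h_n$ the question is therefore whether every state in an excited Landau level vanishes somewhere.

The known results on Question \ref{Q-Hermite} rest on Balk's theory of polyanalytic functions \cite{Bal, Bal2}. It is shown in \cite{GJM} that if $V_gf$ is zero-free, then $f$ is a polynomial times a generalized Gaussian. When $f=qh_0$ and $g=ph_0$ with polynomials $p$ and $q$, the fundamental theorem of algebra for polyanalytic polynomials gives a zero provided that $\deg p\neq\deg q$. When the degrees agree, the winding number at infinity is zero and this theorem does not apply. More recently, Abreu, Chabaud, Dias and Prata \cite{ACDP} characterized the functions $f$ for which the real function $W(f,f)$ has a bounded zero set. For Laplace eigenfunctions without a magnetic field there is a theorem of Gichev \cite{Gic}: on a compact connected Riemannian manifold with trivial first de Rham cohomology, every complex eigenfunction with nonzero eigenvalue has a zero.

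Much more is known when the signal is random. In 2022, Haimi, Koliander and Romero \cite{HKR} computed the density of the zeros of $V_{h_n}f$ for white noise $f$, and studied their charges, that is, the signs of the Jacobian at the zeros. Correlations between zeros were investigated in 2026 by Abreu and Shirai \cite{AS} and by Bellourak, Meignen, Polisano and Nahon \cite{BMPN}. It is well known that the critical points of the Gaussian spectrogram $|V_{h_0}f|^2$, apart from its zeros, are zeros of $V_{h_1}f$, and that the nondegenerate local maxima are the zeros of negative charge; see \cite{DSZ}, \cite{Abr2} and \cite[Section 4.2]{BMPN}. This already gives a zero of $V_{h_1}f$ for $f\in L^2(\RR)$, and we claim no novelty for that case. It is remarked in \cite{BMPN} that the correspondence does not extend to higher Hermite functions, because holomorphy is lost.

In this paper we prove in Theorem \ref{Main} that $V_{h_n}f$ has a zero for every $n\geqslant1$ and every $f\in\mathcal S'(\RR)$. For $f\in L^2(\RR)$ we obtain the same conclusion with all the windows $h_{n,c}$. Both statements follow from Theorem \ref{Class}, which lists the zero-free true polyanalytic entire functions with no assumption on their growth. Theorem \ref{Morse} shows that the correspondence between maxima and negative charges does extend to every $n$, once $|V_{h_0}f|^2$ is replaced by the multitaper spectrogram $\sum_{k<n}|V_{h_k}f|^2$ (see \cite{XF} for its use in signal analysis). As a consequence we find the densities of the critical points of the multitaper spectrogram of white noise. We do not settle Question \ref{Q-Hermite} for all linear combinations; Remark \ref{open} says what is left.

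The method comes from the work of Wang and Zhao \cite{WZ} on the Douglas question for Toeplitz operators on the Bergman space. To find a zero of a symbol $\overline z+h$, they maximize $(1-|z|^2)|G(z)|^2$ for an auxiliary analytic function $G$, and recognize the vanishing of the symbol in the equation for the critical point. Their equation is of first order, while ours is of order $n$. We maximize a weighted sum of $n$ squares whose derivative telescopes to a product of two factors, and we use the second-order condition at the maximum to decide which factor vanishes. The telescoping is of Christoffel--Darboux type. A stationarity condition of the same form is classical in the choice of the scale of a truncated Laguerre expansion \cite{Clo, Oli}.

\section{Preliminaries}\label{Preliminaries}

This section fixes notation and collects the known facts that we use. We write $\partial=\partial/\partial z$ and $\dbar=\partial/\partial\overline z$. For an entire function $G$ and $k\geqslant0$, define
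\begin{align}\label{Gk}
G_k(z)=\frac{1}{\sqrt{k!}}(\partial-\overline z)^kG(z)
=\frac{1}{\sqrt{k!}}\sum_{j=0}^k\binom kj(-\overline z)^{k-j}G^{(j)}(z),
\end{align}
and set $G_{-1}=0$. Functions of the form $G_k$ are called true polyanalytic. Their generating function is
\begin{align}\label{gen}
e^{-\overline zs}G(z+s)=\sum_{k=0}^\infty G_k(z)\frac{s^k}{\sqrt{k!}},\qquad s\in\CC.
\end{align}
The definition, and an application of $\dbar$ to (\ref{gen}), give the ladder relations
\begin{align}\label{ladder}
(\partial-\overline z)G_k=\sqrt{k+1}\,G_{k+1},\qquad \dbar G_k=-\sqrt k\,G_{k-1}.
\end{align}
The Jacobian of $G_k$ is $J_k=|\partial G_k|^2-|\dbar G_k|^2$. By (\ref{ladder}),
\begin{align}\label{Jac}
J_k=(k+1)|G_{k+1}|^2-k|G_{k-1}|^2\quad\text{at every zero of }G_k.
\end{align}
A zero of $G_k$ has positive or negative charge according as $J_k>0$ or $J_k<0$ there.

Put $\kappa_s(t)=2^{1/4}\exp(2\sqrt\pi\,ts-\pi t^2-s^2/2)$. The map $s\mapsto\kappa_s$ is entire with values in $\mathcal S(\RR)$. The Bargmann transform of $f\in\mathcal S'(\RR)$ is the entire function
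$$F(z)=\int_{\RR}f(t)\kappa_z(t)dt.$$
The first lemma is a standard formula; see \cite[Section 6]{GJM}. We verify it in our normalization.

\begin{lem}\label{Barg}
Let $F$ be the Bargmann transform of $f\in\mathcal S'(\RR)$, let $c\in\CC$, and put $G(z)=e^{-\overline cz}F(z)$. Then, for $n\geqslant0$,
$$V_{h_{n,c}}f(x,\xi)=e^{-\pi ix\xi-|z|^2/2+\overline cz}\,G_n(z),\qquad z=\sqrt\pi\,(x-i\xi).$$
\end{lem}

\begin{proof}
We have $\sum_n\overline{h_{n,c}}\,s^n/\sqrt{n!}=e^{-\overline cs}\kappa_s$, with convergence in $\mathcal S(\RR)$. Comparing exponents gives
$$\kappa_s(t-x)e^{-2\pi i\xi t}=e^{-\pi ix\xi-|z|^2/2}e^{-\overline zs}\kappa_{z+s}(t).$$
Hence
$$\sum_{n=0}^\infty V_{h_{n,c}}f(x,\xi)\frac{s^n}{\sqrt{n!}}=e^{-\pi ix\xi-|z|^2/2+\overline cz}\,e^{-\overline zs}G(z+s),$$
and the lemma follows from (\ref{gen}).
\end{proof}

The second lemma describes the behavior at infinity. Its first part is \cite[Theorem 11.2.3]{Gro}. Its second part is clear for Schwartz functions, and follows in general by density and the Cauchy--Schwarz inequality.

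\begin{lem}\label{growth}
If $f\in\mathcal S'(\RR)$ and $g\in\mathcal S(\RR)$, then $V_gf$ grows at most polynomially. If $f,g\in L^2(\RR)$, then $V_gf$ tends to zero at infinity.
\end{lem}

Next we quote Balk's factorization theorem; see also \cite[Theorem 6.1]{GJM}.

\begin{lem}[{\cite{Bal, Bal2}}]\label{Balk}
Let $\Phi(z)=\sum_{k=0}^n\overline z^kA_k(z)$, where $A_0,\dots,A_n$ are entire. If the zero set of $\Phi$ is bounded, then $\Phi(z)=e^{\varphi(z)}p(z,\overline z)$ for an entire function $\varphi$ and a polynomial $p$ in two variables.
\end{lem}

The last lemma is needed only for Corollary \ref{noise}. The Bargmann transform of complex white noise is the random entire function $F(z)=\sum_{j\geqslant 0}\zeta_jz^j/\sqrt{j!}$, where the $\zeta_j$ are independent standard complex Gaussian variables. By a density we mean an expected number of points per unit area of the $(x,\xi)$-plane, where $z=\sqrt\pi(x-i\xi)$.

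\begin{lem}[{\cite{HKR}, \cite[Sections 4.1 and 5.1]{BMPN}}]\label{density}
Let $F$ be the Bargmann transform of complex white noise and let $k\geqslant0$. Almost surely, the Jacobian of $F_k$ is nonzero at every zero of $F_k$. The zeros of positive and of negative charge have densities $\frac{(k+1)^2}{2k+1}$ and $\frac{k^2}{2k+1}$, respectively.
\end{lem}

\section{Main Results}

Our answer to Question \ref{Q-Hermite} for Hermite windows is the following.

\begin{thm}\label{Main}
Let $n\geqslant1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $f\in\mathcal S'(\RR)$, the function $V_{h_n}f$ has a zero in $\RR^2$.
\item For every $f\in L^2(\RR)$ and every $c\in\CC$, the function $V_{h_{n,c}}f$ has a zero in $\RR^2$.
\end{enumerate}
\end{thm}

We will deduce it from a statement about entire functions.

\begin{thm}\label{Class}
Let $n\geqslant1$ and let $G$ be entire. Then $(\partial-\overline z)^nG$ has no zero in $\CC$ if and only if
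\begin{align}\label{exceptional}
G(z)=C\exp\Big(\frac{(\omega z)^2}{2}+\mu\omega z\Big)
\end{align}
for some $C,\omega,\mu\in\CC$ with $C\neq0$, $|\omega|=1$ and $\re\mu\neq0$.
\end{thm}

The proofs depend on the next lemma, which produces zeros of $G_n$ as maximum points of the real-valued function
$$\Psi_n(z)=e^{-|z|^2}\sum_{k=0}^{n-1}|G_k(z)|^2.$$
When $G$ is the Bargmann transform of $f$, Lemma \ref{Barg} shows that $\Psi_n$ is the multitaper spectrogram $\sum_{k<n}|V_{h_k}f|^2$.

\begin{lem}\label{key}
Let $G$ be entire and let $n\geqslant1$. Then
\begin{align}
\partial\Psi_n&=\sqrt n\,e^{-|z|^2}G_n\overline{G_{n-1}},\label{first}\\
\dbar\partial\Psi_n&=n\,e^{-|z|^2}\big(|G_n|^2-|G_{n-1}|^2\big).\label{second}
\end{align}
Every local maximum point of $\Psi_n$ is a zero of $G_n$. In particular, $G_n$ has a zero if $\Psi_n$ tends to zero at infinity.
\end{lem}

\begin{proof}
For smooth functions $A$ and $B$ we have
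\begin{align}
\partial\big(e^{-|z|^2}A\overline B\big)&=e^{-|z|^2}\Big[(\partial-\overline z)A\cdot\overline B+A\cdot\overline{\dbar B}\Big],\label{prod1}\\
\dbar\big(e^{-|z|^2}A\overline B\big)&=e^{-|z|^2}\Big[\dbar A\cdot\overline B+A\cdot\overline{(\partial-\overline z)B}\Big].\label{prod2}
\end{align}
Taking $A=B=G_k$ in (\ref{prod1}) and using (\ref{ladder}), we get
$$\partial\big(e^{-|z|^2}|G_k|^2\big)=e^{-|z|^2}\Big[\sqrt{k+1}\,G_{k+1}\overline{G_k}-\sqrt k\,G_k\overline{G_{k-1}}\Big].$$
The sum over $0\leqslant k\leqslant n-1$ telescopes, which proves (\ref{first}). Next take $A=G_n$ and $B=G_{n-1}$ in (\ref{prod2}). By (\ref{ladder}) the bracket equals $\sqrt n\,(|G_n|^2-|G_{n-1}|^2)$, and (\ref{second}) follows.

Let $\alpha$ be a local maximum point of $\Psi_n$. The gradient of $\Psi_n$ vanishes at $\alpha$, and its Laplacian $4\dbar\partial\Psi_n$ is nonpositive there. By (\ref{first}) and (\ref{second}),
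$$|G_n(\alpha)|\,|G_{n-1}(\alpha)|=0\qquad\text{and}\qquad |G_n(\alpha)|\leqslant|G_{n-1}(\alpha)|.$$
Thus $|G_n(\alpha)|^2\leqslant|G_n(\alpha)|\,|G_{n-1}(\alpha)|=0$. For the last assertion, note that a nonnegative continuous function which tends to zero at infinity attains its maximum.
\end{proof}

Together with Lemmas \ref{Barg} and \ref{growth}, this already proves that $V_{h_n}f$ has a zero whenever $f\in L^2(\RR)$. Balk's theorem is used only to handle the functions for which $\Psi_n$ does not decay.

\begin{proof}[Proof of Theorem \ref{Class}]
Suppose that $G_n$ has no zero. By Lemma \ref{Balk}, we can write $\sqrt{n!}\,G_n=e^\varphi p$, where $\varphi$ is entire and $p$ is a polynomial in $z$ and $\overline z$. We may assume that $\varphi(0)=0$. The entire coefficients of a polynomial in $\overline z$ are unique, as one sees by applying $\dbar$ repeatedly. Comparing the coefficients of $\overline z^n$ and $\overline z^{n-1}$ with those in (\ref{Gk}), we obtain
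$$G=Qe^\varphi,\qquad G'=Q_1e^\varphi$$
for polynomials $Q\neq0$ and $Q_1$. Hence the entire function $\varphi'=(Q_1-Q')/Q$ is rational, and so it is a polynomial. Let $N=\deg Q$. We have
\begin{align}\label{p}
p=(\partial+\varphi'-\overline z)^nQ.
\end{align}
For a continuous function $u$ without zeros on the circle $|z|=R$, let $\wind_R(u)$ be the winding number about the origin of its restriction to that circle. Since $p$ has no zero in $\CC$,
\begin{align}\label{wind}
\wind_R(p)=0\qquad\text{for all }R>0.
\end{align}
We distinguish three cases according to the size of $\varphi'$.

\smallskip
\emph{Case 1: $\varphi'(z)=\lambda z+\mu$ with $|\lambda|<1$.} Each $G_k$ is $e^\varphi$ times a polynomial in $z$ and $\overline z$, and
$$e^{-|z|^2}|e^{\varphi(z)}|^2\leqslant e^{-(1-|\lambda|)|z|^2+2|\mu||z|}.$$
Therefore $\Psi_n$ tends to zero at infinity, and $G_n$ has a zero by Lemma \ref{key}. So this case cannot occur.

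\smallskip
\emph{Case 2: $\deg\varphi'\geqslant2$, or $\varphi'(z)=\lambda z+\mu$ with $|\lambda|>1$.} Put $m=\deg\varphi'\geqslant1$. There is $\delta>0$ such that $|\varphi'(z)|-|z|\geqslant\delta|z|^m$ for large $|z|$. Hence $\wind_R(\varphi'-\overline z)=m$ for large $R$. Expanding (\ref{p}) gives
$$p=(\varphi'-\overline z)^nQ+O\big(|z|^{N+mn-1}\big),$$
and the first term has modulus at least a positive multiple of $|z|^{N+mn}$. Thus $\wind_R(p)=N+mn>0$ for large $R$, contrary to (\ref{wind}).

\smallskip
\emph{Case 3: $\varphi'$ has degree one and its leading coefficient is $\omega^2$, where $|\omega|=1$.} The function $\widetilde G(z)=G(\overline\omega z)$ satisfies $\widetilde G_n(z)=\overline\omega^{\,n}G_n(\overline\omega z)$. After replacing $G$ by $\widetilde G$ we may therefore assume that $\varphi(z)=z^2/2+\mu z$. We have to show that $N=0$ and $\re\mu\neq0$.

Put $\tau=2\im z-i\mu$, so that $z-\overline z+\mu=i\tau$. Then
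$$e^{-\varphi(z)}e^{-\overline zs}G(z+s)=Q(z+s)e^{i\tau s+s^2/2}=Q(z+s)\sum_{j=0}^\infty H_j(\tau)\frac{(is)^j}{j!}.$$
We compare the coefficients of $s^n$, using (\ref{gen}) and $H_n^{(k)}=\frac{n!}{(n-k)!}H_{n-k}$. This gives
\begin{align}\label{border}
p=i^n\sum_{k=0}^n\frac{(-i)^k}{k!}Q^{(k)}(z)H_n^{(k)}(\tau).
\end{align}
Recall that the zeros $t_1,\dots,t_n$ of $H_n$ are real and distinct.

Suppose that $N\geqslant1$. In what follows $|z|=R$ is large, and the implied constants and the positive constants $\delta_1,\delta_2,\delta_3$ do not depend on $z$ or $R$. We have $Q'/Q=N/z+O(R^{-2})$, and $Q^{(k)}/Q=O(R^{-2})$ for $k\geqslant2$. By (\ref{border}) and Taylor's formula,
\begin{align}\label{approx}
\frac{p}{i^nQ}=H_n\Big(\tau-\frac{iN}{z}\Big)+O\big(R^{-2}(1+|\tau|)^{n-1}\big).
\end{align}
The first term on the right is $\ell_1\cdots\ell_n$, where
$$\ell_j=\tau-\frac{iN}{z}-t_j=\Big(2-\frac N{R^2}\Big)\im z+\im\mu-t_j-i\Big(\re\mu+\frac{N\re z}{R^2}\Big).$$
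If $|\im z|\geqslant R/2$, then $|\re\ell_j|\geqslant1$. Otherwise $|\re z|\geqslant R/2$. In that event $|\im\ell_j|\geqslant N/(2R)$ when $\re\mu=0$, and $|\im\ell_j|\geqslant|\re\mu|/2$ when $\re\mu\neq0$. So $|\ell_j|\geqslant\delta_1/R$ on the whole circle, for every $j$. Since the $t_j$ are distinct, at each point of the circle all but at most one of the factors satisfy $|\ell_j|\geqslant\delta_2(1+|\tau|)$. It follows that
$$|\ell_1\cdots\ell_n|\geqslant\delta_3R^{-1}(1+|\tau|)^{n-1},$$
which is larger than the error term in (\ref{approx}). Consequently,
$$\wind_R(p)=N+\sum_{j=1}^n\wind_R(\ell_j).$$
If $\re\mu\neq0$, then $\im\ell_j$ has constant sign on the circle, so $\wind_R(\ell_j)=0$. If $\re\mu=0$, then $\ell_j$ traces a positively oriented ellipse with real center $\im\mu-t_j$ and horizontal semiaxis $2R-N/R$, so $\wind_R(\ell_j)=1$. In either event $\wind_R(p)\geqslant N\geqslant1$, contrary to (\ref{wind}).

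Hence $Q$ is a nonzero constant $C$, and (\ref{border}) becomes $p=Ci^nH_n(\tau)$. As $z$ runs over $\CC$, the point $\tau$ runs over the horizontal line $\im\tau=-\re\mu$. Therefore $p$ is zero-free exactly when $\re\mu\neq0$. Undoing the rotation, we arrive at (\ref{exceptional}).

Conversely, the derivation of (\ref{border}) did not use the absence of zeros. The last computation thus shows that $G_n$ is zero-free for every $G$ of the form (\ref{exceptional}).
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{Main}]
Let $F$ be the Bargmann transform of $f$, and assume that $V_{h_{n,c}}f$ has no zero. By Lemma \ref{Barg} and Theorem \ref{Class}, the function $e^{-\overline cz}F(z)$ has the form (\ref{exceptional}). At the points $z=r\overline\omega$ with $r\in\RR$, Lemma \ref{Barg} gives
\begin{align}\label{line}
|V_{h_0}f(x,\xi)|=e^{-|z|^2/2}|F(z)|=|C|\,e^{r\re(\mu+\overline{c\omega})}.
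\end{align}
In part (a) we have $c=0$. Since $\re\mu\neq0$, the right side of (\ref{line}) then grows exponentially as $r\to+\infty$ or as $r\to-\infty$. This contradicts the first part of Lemma \ref{growth}. In part (b), whatever the value of $c$, the right side of (\ref{line}) cannot tend to zero in both directions. This contradicts the second part of Lemma \ref{growth}.
\end{proof}

Both parts need a hypothesis on $f$. The function $f(t)=e^t$ just fails to be tempered, and $V_{h_n}f$ is a nonvanishing factor times $H_n(2\sqrt\pi\,\xi+i/\sqrt\pi)$, which is zero-free. The tempered function $f=1$ has Bargmann transform $2^{1/4}e^{z^2/2}$, so $V_{h_{n,c}}f$ is zero-free whenever $\re c\neq0$.

The result passes to $\RR^d$, where $V_gf$ and $W(f,g)$ are defined by the analogous integrals.

\begin{cor}\label{dim}
Let $g_0=h_{n,c}\otimes g_1$, where $n\geqslant1$, $c\in\CC$ and $g_1\in L^2(\RR^{d-1})$; for $d=1$ let $g_0=h_{n,c}$. Let $g$ be obtained from $g_0$ by a metaplectic operator and a time-frequency shift. Then $V_gf$ and $W(f,g)$ have zeros for every $f\in L^2(\RR^d)$. In particular, this holds for every Hermite function $g=h_{n_1}\otimes\cdots\otimes h_{n_d}$ other than the Gaussian.
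\end{cor}

\begin{proof}
For $d\geqslant2$, the function $f_1(t)=\int_{\RR^{d-1}}f(t,t')\overline{g_1(t')}dt'$ belongs to $L^2(\RR)$, and
$$V_{g_0}f\big((x,0),(\xi,0)\big)=V_{h_{n,c}}f_1(x,\xi).$$
So $V_{g_0}f$ has a zero for every $f$ and every $d\geqslant 1$, by Theorem \ref{Main}(b). A time-frequency shift of the window translates $|V_{g_0}f|$. If $U$ is a metaplectic operator, then $|V_{Ug_0}f|$ is the composition of $|V_{g_0}(U^{-1}f)|$ with an invertible linear map \cite[Section 9.4]{Gro}. Hence $V_gf$ has a zero for every $f$. The same holds for $W(f,g)$ by the $d$-dimensional form of (\ref{Wigner}). For the last assertion, permute the coordinates so that $n_1\geqslant1$.
\end{proof}

Lemma \ref{key} also determines the types of the critical points of $\Psi_n$. For $n=1$ the following theorem is the correspondence recalled in Section \ref{Introduction}.

\begin{thm}\label{Morse}
Let $G$ be entire and let $n\geqslant1$. The critical points of $\Psi_n$ are the zeros of $G_nG_{n-1}$. Moreover:
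\begin{enumerate}[label=\textup{(\alph*)}]
\item the nondegenerate local maxima are exactly the zeros of $G_n$ of negative charge;
\item the nondegenerate local minima are exactly the zeros of $G_{n-1}$ of positive charge;
\item the nondegenerate saddle points are exactly the zeros of $G_n$ of positive charge and the zeros of $G_{n-1}$ of negative charge, with the common zeros of $G_n$ and $G_{n-1}$ excluded.
\end{enumerate}
\end{thm}

\begin{proof}
The first statement is (\ref{first}). Differentiating (\ref{first}) by means of (\ref{prod1}) and (\ref{ladder}) gives
$$\partial^2\Psi_n=\sqrt n\,e^{-|z|^2}\Big[\sqrt{n+1}\,G_{n+1}\overline{G_{n-1}}-\sqrt{n-1}\,G_n\overline{G_{n-2}}\Big].$$
The determinant of the real Hessian of $\Psi_n$ is $D=4\big[(\dbar\partial\Psi_n)^2-|\partial^2\Psi_n|^2\big]$. By (\ref{second}) and (\ref{Jac}), at a zero of $G_n$ we have
$$\dbar\partial\Psi_n=-ne^{-|z|^2}|G_{n-1}|^2,\qquad D=-4ne^{-2|z|^2}|G_{n-1}|^2J_n,$$
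while at a zero of $G_{n-1}$ we have
$$\dbar\partial\Psi_n=ne^{-|z|^2}|G_n|^2,\qquad D=4ne^{-2|z|^2}|G_n|^2J_{n-1}.$$
In particular, common zeros are degenerate critical points. By (\ref{Jac}), $G_{n-1}\neq0$ at a zero of $G_n$ of negative charge, and $G_n\neq0$ at a zero of $G_{n-1}$ of positive charge. The three assertions now follow from the second derivative test.
\end{proof}

\begin{cor}\label{noise}
Let $f$ be complex white noise and let $n\geqslant1$. Almost surely all critical points of $\sum_{k<n}|V_{h_k}f|^2$ are nondegenerate. The local maxima, the local minima and the saddle points have densities
$$\frac{n^2}{2n+1},\qquad\frac{n^2}{2n-1},\qquad\frac{4n^3}{4n^2-1},$$
respectively.
\end{cor}

\begin{proof}
Let $F$ be the Bargmann transform of $f$. The time-frequency shifts of $h_{n-1}$ and $h_n$ by the same point are orthonormal. Hence, for each $z$, the vector $e^{-|z|^2/2}(F_{n-1}(z),F_n(z))$ is standard Gaussian in $\CC^2$. By Bulinskaya's lemma \cite[Proposition 6.11]{AW}, a $C^1$ random field from $\RR^2$ to $\RR^4$ whose one-point probability densities are uniformly bounded almost surely omits the origin. So $F_{n-1}$ and $F_n$ almost surely have no common zero. It remains to combine Theorem \ref{Morse} with Lemma \ref{density}, and to note that
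\[
\frac{(n+1)^2}{2n+1}+\frac{(n-1)^2}{2n-1}=\frac{4n^3}{4n^2-1}.\qedhere
\]
\end{proof}

\begin{rem}\label{open}
The Bargmann transform maps the finite linear combinations of Hermite functions onto the polynomials, and it maps $h_{n,c}$ to $(z-c)^n/\sqrt{n!}$. Theorem \ref{Main} therefore answers Question \ref{Q-Hermite} whenever the Bargmann transform of the window has a single zero, of any multiplicity. Since $W(f,g)=\overline{W(g,f)}$, a counterexample to the conjecture of \cite{GJM} would have to consist of two polynomials of the same degree, each with at least two distinct zeros. We have not been able to decide whether such a pair exists.
\end{rem}

\end{document}
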